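# A short proof of the sparse-matching list colouring theorem for triangle-free planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartke, Li, Pappe, Soufan, Tian and Xiang proved that a triangle-free planar graph can be coloured from lists of size 3 on a 15-sparse set and size 4 elsewhere. We give a short, self-contained proof by an induction with one precoloured edge. The proof also lowers 15 to 6, and it reproves the theorem of Hu and Zhu for independent sets.

## 1. Introduction

Graphs are finite and simple. Given a list $L(v)$ of colours for each vertex $v$, an *$L$-colouring* is a proper colouring in which each vertex gets a colour from its list.

Triangle-free planar graphs are 4-choosable (Kratochvíl and Tuza [4]) but need not be 3-choosable (Voigt [7]). Hu and Zhu [2] conjectured that such a graph $G$ is colourable from lists of size 3 on a set $X$ and size 4 elsewhere whenever $G[X]$ is bipartite. They proved this when $X$ is independent.

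Hartke, Li, Pappe, Soufan, Tian and Xiang [1] extended that result. They call $X$ *$k$-sparse* if every component of $G[X]$ is $K_1$ or $K_2$, and any two components that are not both $K_1$ are at distance at least $k$ in $G$. Their main theorem is that the conjecture holds when $X$ is 15-sparse. To our knowledge, theirs is the only previous proof.

We need a weaker hypothesis. A *pair* of $X$ is a set of two adjacent vertices of $X$. Call $X$ *scattered* if every pair is

- at distance at least 4 from every other vertex of $X$, and
- at distance at least 6 from every other pair.

**Theorem 1.** *Let $G$ be a triangle-free planar graph and let $X\subseteq V(G)$ be scattered. If $|L(v)|\ge 3$ for $v\in X$ and $|L(v)|\ge4$ for $v\notin X$, then $G$ is $L$-colourable.*

Every 6-sparse set, and hence every 15-sparse set, is scattered. So Theorem 1 contains the main theorems of both [1] and [2].

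**What is new.** Apart from the smaller distances, the contribution is the proof. The proofs in [1] and [2] precolour a path of up to five vertices, and their induction hypotheses exclude several configurations (five kinds in [1]). They need a long series of lemmas on separating cycles and short paths between boundary vertices, as well as the Alon–Tarsi theorem. The proof in [1] must also analyse how obstructions at the two ends of the path interact.

Our proof precolours only an edge and uses no earlier colouring theorem. The main change is in what the induction keeps sparse. In [1] and [2], sparsity is imposed on the interior vertices with three colours, and boundary vertices with two colours are governed by separate conditions. We impose sparsity on these two kinds of vertices together. A pair can then be removed by one local step as soon as it has an uncoloured neighbour on the boundary.

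**Credit.** Induction with a precoloured edge and shorter boundary lists is due to Thomassen [5]. Colouring and deleting a boundary segment follows his argument in [6]. For independent sets, the list sizes in Theorem 2 below are those used by Kierstead and Lidický [3] for a different problem, choosability with separation. Giving the same colour to two boundary vertices at distance two, as in Step 5, also occurs in [1, Section 3].

## 2. The inductive statement

A vertex or edge of a plane graph is *outer* if it lies on the boundary of the unbounded face, and *inner* otherwise. Subgraphs inherit the drawing, so outer vertices and edges remain outer in subgraphs. If $G[S]$ is connected and contains an outer vertex, then every vertex of $G-S$ with a neighbour in $S$ is outer in $G-S$.

A *root* of a plane graph $G$ is a set $P$ that is empty, consists of one outer vertex, or consists of the two ends of an outer edge. Given lists $L$, the *rank* of a vertex $v\notin P$ is
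$$
r(v)=\begin{cases}|L(v)| & \text{if $v$ is inner},\\ |L(v)|+1 & \text{if $v$ is outer}.\end{cases}
$$
A vertex $v\notin P$ is *weak* if $r(v)=3$. From now on, a *pair* means two adjacent weak vertices.

The triple $(G,P,L)$ is *admissible* if $G$ is a triangle-free plane graph with root $P$, and:

- **(A1)** the vertices of $P$ have distinct one-element lists, and all other vertices have rank at least 3;
- **(A2)** the set of weak vertices is scattered;
- **(A3)** both vertices of every pair are inner.

**Theorem 2.** *If $(G,P,L)$ is admissible, then $G$ is $L$-colourable.*

A subset of a scattered set is scattered, and remains so in any subgraph containing it. Theorem 1 therefore follows by taking any plane drawing and $P=\emptyset$: the weak vertices are then inner vertices of $X$.

The rank is defined so that an inner vertex can afford to lose one colour when it becomes outer.

**Lemma 3.** *Let $(G,P,L)$ be admissible. Let $H$ be a subgraph of $G$ with a root $Q\supseteq P\cap V(H)$. Let $L'$ be a list assignment of $H$ that gives the vertices of $Q$ distinct one-element lists. Suppose that each $v\in V(H)\setminus Q$ satisfies one of the following:*

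1. *$L'(v)=L(v)$;*
2. *$|L'(v)|=|L(v)|-1$, the vertex $v$ is inner in $G$ and outer in $H$, and $v$ lies in no pair of $(G,P,L)$ that is contained in $V(H)\setminus Q$.*

*Then $(H,Q,L')$ is admissible.*

*Proof.* No vertex of $H-Q$ drops in rank. So (A1) holds, and every weak vertex of the new triple was weak before, which gives (A2). A pair of the new triple is an old pair contained in $V(H)\setminus Q$, so its vertices keep their lists of size 3. Being weak, they are inner in $H$. This gives (A3). $\square$

## 3. Proof of Theorem 2

Let $(G,P,L)$ be a counterexample with as few vertices as possible. Clearly $|V(G)|\geq 3$. By Lemma 3 and minimality,
$$
G-D\ \text{ is $L$-colourable for every nonempty } D\subseteq V(G)\setminus P. \tag{1}
$$

### Step 1. The outer face is bounded by an induced cycle

Otherwise $G$ is disconnected, has an outer cut vertex, or has an outer cycle with a chord. So $G=G_1\cup G_2$ for two proper induced subgraphs whose common vertex set $Q$ is empty, is that cut vertex, or consists of the ends of that chord. We may assume $P\subseteq V(G_1)$. Colour $G_1$ by (1). The set $Q$ is a root of $G_2$, so by Lemma 3 and minimality its colouring extends to $G_2$. This colours $G$, a contradiction. $\square$

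Call this cycle $C$. By precolouring further vertices of $C$ if necessary, we may assume $|P|=2$. Write
$$
C=v_0v_1\dots v_sv_{s+1}v_0,\qquad P=\{v_0,v_{s+1}\},
$$
where $s\ge2$ because $G$ is triangle-free. We make two further adjustments.

- Shrink every list on $C$ with more than three colours to three colours.
- If $|L(v_1)|=2$, arrange that $L(v_0)\subseteq L(v_1)$. If necessary, do so by replacing one colour of $L(v_1)$ with the colour of $v_0$, which $v_1$ can never use.

Neither adjustment changes the weak set or creates a colouring, so we still have a smallest counterexample. Each of $v_1,\dots,v_s$ now has two or three colours. By (A3), no two consecutive ones both have two.

### Step 2. Extending a colouring into a cycle

*Let $K$ be a cycle and let $I$ be the set of vertices strictly inside it. Let $Q$ consist of two consecutive vertices of $K$, and put $S=V(K)\setminus Q$. Suppose that no vertex of $I$ has two neighbours in $S$, and no pair contained in $I$ has a neighbour in $S$. Then every $L$-colouring of $G-I$ extends to $G$.*

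Let $H=G[I\cup Q]$. This graph is obtained by deleting $S$ from the part of $G$ drawn on or inside $K$. Hence $Q$ is a root of $H$, and the neighbours of $S$ in $I$ are outer in $H$. All vertices of $I$ are inner in $G$.

Precolour $Q$ with its given colours. From the list of each vertex of $I$, remove the colour of its neighbour in $S$, if it has one. Lemma 3 and minimality give a colouring of $H$, which is the required extension. $\square$

### Step 3. No pair has a neighbour among $v_1,\dots,v_s$

This is the only step that uses the distances 4 and 6. It is not needed for the theorem of Hu and Zhu.

Suppose that the pair $\{x,x'\}$ has such a neighbour. Take the least $i\in\{1,\dots,s\}$ such that $v_i$ is adjacent to $x$ or $x'$, say to $x$. We record three facts.

**(a)** *Each of $v_1,\dots,v_s$ within distance 2 of $x$ has three colours.* Indeed, it differs from $x$ and $x'$ by (A3), so it is not weak by (A2).

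**(b)** *The inside of every 4-cycle $K$ through $x$ is a face.* Step 2 applies to $K$ with any choice of $Q$. The two remaining vertices of $K$ are adjacent, so they have no common neighbour, and any pair strictly inside $K$ is at distance at least 6 from $x$. If there were a vertex inside $K$, then (1) and Step 2 would colour $G$. Also, $K$ has no chord, since $G$ is triangle-free.

**(c)** *If $i+2\le s$, then $x$ is not adjacent to $v_{i+2}$.* Otherwise $xv_iv_{i+1}v_{i+2}$ bounds an inner face by (b), so $v_{i+1}$ has degree 2. It has three colours by (a), so a colouring of $G-v_{i+1}$ given by (1) would extend to $G$.

Now define
$$
(S,z)=\begin{cases}(\{v_i\},\,x) & \text{if $v_{i+1}$ is adjacent to $x'$},\\ (\{v_i,x\},\,x') & \text{otherwise.}\end{cases}
$$
Each vertex of $S$ has three colours and at most one neighbour in $P$. So we can extend the colouring of $P$ properly to $S$. Delete $S$, and from the list of each remaining vertex outside $P$ remove the colours of its neighbours in $S$. Call the resulting lists $L'$. We show that $(G-S,P,L')$ is admissible. Minimality then gives a colouring of $G$, a contradiction.

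Since $G$ is triangle-free, each vertex loses at most one colour. An inner vertex that loses a colour becomes outer, so it keeps its rank. An outer vertex that loses a colour had three colours by (a). Thus (A1) holds.

Let $W$ be the old weak set. Let $T$ consist of $z$ and those vertices of $\{v_1,\dots,v_s\}\setminus S$ that have a neighbour in $S$. In the first case, $x'$ keeps its three colours, and it becomes outer because $v_iv_{i+1}x'x$ bounds a face by (b). So it is no longer weak. In both cases, therefore, the new weak set is contained in
$$
T\cup\bigl(W\setminus\{x,x'\}\bigr).
$$

We claim that $T$ is independent. In the first case this holds because $T\subseteq N(v_i)$. In the second case, $T$ is contained in the union of the independent sets $\{v_{i-1},v_{i+1}\}$ and $N(x)$. Since $C$ is induced, an edge within $T$ must be one of the following:

- $v_{i-1}x'$, or $v_{i-1}v_{i-2}$ with $v_{i-2}\in N(x)$. As $T$ avoids $P$, both contradict the choice of $i$.
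- $v_{i+1}x'$, or $v_{i+1}v_{i+2}$ with $v_{i+2}\in N(x)$. The former is excluded in this case, and the latter by (c).

This proves the claim.

Every vertex of $T$ is within distance 2 of $x$ in $G$. By (A2), it is at distance at least $4-2=2$ from $W\setminus\{x,x'\}$, and at least $6-2=4$ from every old pair other than $\{x,x'\}$. Hence every new pair is an old pair other than $\{x,x'\}$, and the new weak set is scattered. This gives (A2). The vertices of a new pair have no neighbour in $S$, so they keep their three colours. Being weak, they are inner, which gives (A3). $\square$

### Step 4. A boundary segment with nested lists

If $|L(v_1)|=3$, put $u_k=v_k$. If $|L(v_1)|=2$, put $u_k=v_{k+1}$. In either case we obtain a path $u_0u_1\dots u_m$ along $C$ with $u_m=v_{s+1}$, $m\geq 2$ and $|L(u_1)|=3$.

The precolouring of $P$ forces the colour of $u_0$. Indeed, either $u_0=v_0$, or $u_0=v_1$ has two colours, one of which is the colour of $v_0$. Call this forced colour $\alpha$.

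Choose a two-element set $M_1\subseteq L(u_1)\setminus\{\alpha\}$, and put $M_k=L(u_k)$ for $2\le k\le m$. Since $|M_m|=1$, there is a least $t\in\{1,\dots,m-1\}$ with $M_t\not\subseteq M_{t+1}$. Thus
$$
M_1\subseteq M_2\subseteq\dots\subseteq M_t.
$$
No two consecutive vertices of $C$ both have two colours, so
$$
|L(u_k)|=3\quad\text{for } 3\le k\le t. \tag{2}
$$

**Claim.** *If $1\le i<j\le t$ and $u_i,u_j$ have a common inner neighbour, then $(i,j)=(1,3)$ and $|L(u_2)|=2$.*

Suppose not. Choose indices $i<j$ violating the claim with $i$ as large as possible, and let $y$ be a common inner neighbour of $u_i$ and $u_j$. Since $G$ is triangle-free, $j\ge i+2$. Moreover $|L(u_{j-1})|=3$. This follows from (2) if $j\ge4$, and from the violation of the claim if $j=3$. By the choice of $i$,
$$
\text{no inner vertex has two neighbours among } u_{i+1},\dots,u_j. \tag{3}
$$

Let $K$ be the cycle $yu_iu_{i+1}\dots u_jy$, let $I$ be the set of vertices strictly inside it, and put $R=\{u_{i+1},\dots,u_{j-1}\}$. Colour $G-(I\cup R)$ by (1).

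By planarity, all neighbours of vertices in $R$ lie in $I\cup V(K)$. By (3), $y$ has no neighbour in $R$. As $C$ is induced, each vertex of $R$ has only its two neighbours on $C$ in $G-I$. Colour $u_{i+1},\dots,u_{j-1}$ greedily in this order. Each has at least two colours and one coloured neighbour, except the last, which has three colours and two coloured neighbours.

We have now coloured $G-I$. By (3) and Step 3, we may apply Step 2 to $K$ with $Q=\{y,u_i\}$. This colours $G$, a contradiction. $\square$

### Step 5. Colouring and deleting the segment

Choose $\varphi(u_t)\in M_t\setminus M_{t+1}$. For $k=t-1,\dots,1$ in turn, choose $\varphi(u_k)\in M_k\setminus\{\varphi(u_{k+1})\}$. Put
$$
S=\begin{cases}\{u_3,\dots,u_t\} & \text{if } t\ge3 \text{ and } \varphi(u_3)\notin M_2,\\ \{u_1,\dots,u_t\} & \text{otherwise,}\end{cases}
$$
and keep $\varphi$ only on $S$.

Every inner vertex sees at most one colour on $S$. Indeed, suppose that it has two neighbours in $S$. By the Claim they are $u_1$ and $u_3$, and $M_1=M_2$ has two elements. Since $u_1\in S$, we have $\varphi(u_3)\in M_2$. Both $\varphi(u_1)$ and $\varphi(u_3)$ are then the element of $M_2$ other than $\varphi(u_2)$, so they are equal.

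Delete $S$. From the list of each inner neighbour of $S$, remove the one colour it sees on $S$, and leave all other lists unchanged. These inner neighbours become outer, and by Step 3 none lies in a pair. Lemma 3 and minimality give a colouring $\psi$ of $G-S$ from the new lists.

It remains to check the edges between $S$ and the rest of $C$. Since $C$ is induced, there are exactly two.

- The edge $u_tu_{t+1}$ is properly coloured because $\varphi(u_t)\notin M_{t+1}=L(u_{t+1})$.
- If $S$ starts at $u_3$, the other edge is $u_2u_3$, and $\varphi(u_3)\notin M_2=L(u_2)$. If $S$ starts at $u_1$, the other edge is $u_0u_1$, and $\psi(u_0)=\alpha\notin M_1$.

Thus $\varphi\cup\psi$ is an $L$-colouring of $G$. This contradiction proves Theorem 2, and hence Theorem 1. $\blacksquare$

## References

[1] S. G. Hartke, Y. Li, J. Pappe, F. Soufan, L. Tian and Z. Xiang, List coloring $C_3$-free planar graphs with a sparse matching of restricted lists, arXiv:2609.00280 (2026).

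[2] J. Hu and X. Zhu, List coloring triangle-free planar graphs, *J. Graph Theory* 94 (2020), 278–298. Revised version: arXiv:1910.12480. (As reported in [1], the revision addresses a gap in the published proof.)

[3] H. A. Kierstead and B. Lidický, On choosability with separation of planar graphs with lists of different sizes, *Discrete Math.* 338 (2015), 1779–1783.

[4] J. Kratochvíl and Zs. Tuza, Algorithmic complexity of list colorings, *Discrete Appl. Math.* 50 (1994), 297–302.

[5] C. Thomassen, Every planar graph is 5-choosable, *J. Combin. Theory Ser. B* 62 (1994), 180–181.

[6] C. Thomassen, A short list color proof of Grötzsch's theorem, *J. Combin. Theory Ser. B* 88 (2003), 189–192.

[7] M. Voigt, A not 3-choosable planar graph without 3-cycles, *Discrete Math.* 146 (1995), 325–328.
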